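\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\sect}[1]{\refstepcounter{section}\section*{\S\arabic{section}. #1}}
\def\B{\mathcal B}\def\G{\mathcal G}\def\C{\mathcal C}\def\F{\mathcal F}
\def\N{\mathbb N}\def\Z{\mathbb Z}\def\E{\mathbb E}
\def\Om{\Omega}\def\om{\omega}\def\e{\epsilon}\def\vp{\varphi}
\def\p{\mathbf p}\def\T{\widehat T}
\def\bul{\par\smallskip\noindent$\bullet$\ \ }

\begin{document}
\title[Szemer\'edi theorems in infinite measure]{Polynomial Szemer\'edi theorems for infinite measure preserving transformations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{37A40, 37A30, 11B30, 37D40}
\keywords{Infinite ergodic theory, polynomial recurrence, relative Szemer\'edi theorem, Pinsker algebra, multiple ratio ergodic theorem, hyperbolic geodesic flow.}

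\begin{abstract}
We determine which polynomial patterns recur in all extensions of an infinite measure preserving transformation with uniform renewal asymptotics. This gives a sharp polynomial Szemer\'edi theorem inside the return time sets of random walks, intermittent maps and geodesic flows, and a multiple ratio ergodic theorem. Both follow from a structure theorem: recurrence is governed by a Pinsker algebra which carries an invariant probability. We also show that $d$-recurrence always passes to extensions, answering a question of Meyerovitch.
\end{abstract}
\maketitle

\sect{Introduction: recurrence of patterns}

Let $Q\subset\N$ be infinite (by default $Q=\N$). A {\it pattern} is a sequence
$$\p(n)=(p_0(n),\dots,p_d(n))\in\Z^{d+1}\qquad(n\in Q)$$
with $p_0=0$ and $|p_i(n)-p_j(n)|\to\infty$ for $i\ne j$. An invertible measure preserving transformation ({\tt MPT}) $(X,\B,m,T)$ is

\bul {\it $\p$-recurrent} if, whenever $m(A)>0$,
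$$m\Big(\bigcap_{i=0}^dT^{-p_i(n)}A\Big)>0\quad\text{for infinitely many }n\in Q;$$

\bul {\it $d$-recurrent} if this holds for $\p(n)=(0,n,\dots,dn)$.
\smallskip

The pattern is {\it polynomial} if each $p_i-p_{i-1}$ is an integer valued polynomial of degree $k_i\ge1$ with positive leading coefficient. Any family of integer valued polynomials with non-constant differences takes this form after reordering and subtracting one member. The {\it weight} of $\p$ is $k(\p):=k_1+\dots+k_d$. We call $\p$ {\it intersective} if for each $r\in\N$ there is an $n$ with $\p(n)\equiv0\bmod r$.

All probability preserving transformations are $d$-recurrent \cite{F}, and indeed $\p$-recurrent for every intersective polynomial pattern \cite{BL,BLL}. Both statements fail in infinite measure \cite{EHH,DS}. Aaronson and Nakada proved in \cite{AN1} that a conservative, ergodic Markov shift is $d$-recurrent exactly when $\sum_n(p^{(n)}_{s,s})^d=\infty$. In \cite{AN2} they obtained $d$-recurrence for ``$d$-nice'' transformations, and deduced that geodesic flows on $\Z$-covers of compact hyperbolic surfaces are $2$-recurrent.

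Here we ask for the Szemer\'edi theorem behind such results. Let $T$ be a conservative, ergodic {\tt MPT} ({\tt CEMPT}) and let $A\in\F_+:=\{A\in\B:0<m(A)<\infty\}$. A subset $E$ of
$$R_A(x):=\{n\ge0:\ T^nx\in A\}$$
has {\it positive relative density} if
$$\limsup_{N\to\infty}\frac{|E\cap[0,N]|}{|R_A(x)\cap[0,N]|}>0.$$
It {\it contains a copy of} $\p$ if there are $k\in\Z$ and $n\in Q$ with $\p(n)\neq0$ and $k+p_i(n)\in E$ for all $i$.

Call a $\sigma$-algebra $\G\subset\B$ {\it subinvariant} if it is $\sigma$-finite and $T^{-1}\G\subset\G$. Its transfer operator is $\T f:=E(f|T^{-1}\G)\circ T^{-1}$, for $f\in L^1(\G)$. Let $u:[0,\infty)\to(0,\infty)$ be non-increasing and regularly varying with index $-\beta$, where $0\le\beta<1$. We call the {\tt CEMPT} $T$

\bul {\it $u$-uniform} if there are a subinvariant $\G$, a set $\Om\in\G\cap\F_+$ and $M>1$ such that, for all large $n$,
\begin{equation}\label{U}
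\T^n1_\Om=M^{\pm1}u(n)\quad\text{a.e. on }\Om;
\end{equation}

\bul {\it strongly $u$-uniform} if the same $\G$ and $\Om$ serve for every $M>1$.

\begin{theorem}\label{main}
Let $T$ be $u$-uniform, let $A\in\F_+$ and let $\p$ be a polynomial pattern. The following are equivalent.
\begin{itemize}
\item[(i)] $\p$ is intersective and $\displaystyle\sum_{n\in Q}\prod_{i=1}^du(n^{k_i})=\infty$.
\item[(ii)] Every extension of $T$ is $\p$-recurrent.
\item[(iii)] For a.e. $x$, every subset of $R_A(x)$ of positive relative density contains a copy of $\p$.
\end{itemize}
If the series converges, then $T$ itself is not $\p$-recurrent.

When $\p(0)=0$, all this also holds for $Q=\{q-1:\ q\text{ prime}\}$.
\end{theorem}

For $u(n)\asymp n^{-\beta}$, the series diverges iff $\beta\,k(\p)\le1$.

For example, let $S_n$ be simple random walk on $\Z$. Almost surely, every subset of positive relative density of $\{n:S_{2n}=0\}$ contains a three term progression and two elements differing by a square. Some such subsets have no four term progression, and some have no two elements differing by a cube. The same holds for the return times of the geodesic flow on a $\Z$-cover. These sets have about $\sqrt N$ elements below $N$, far fewer than Behrend's progression-free sets.

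\subsection*{Description of results}
In \S2 we prove (ii)$\Leftrightarrow$(iii) for every {\tt CEMPT}, and show that every extension of a $d$-recurrent {\tt MPT} is $d$-recurrent. The polynomial analogue of the latter statement is false, so theorem \ref{main} needs another method.

In \S3 we construct a Pinsker algebra $\Pi$, usually not $\sigma$-finite, and show that adjoining it does not affect transfer operators. In \S4 we show that $\Pi$ governs the recurrence of arbitrary patterns. For K-automorphisms with a logarithmic moment, this reduces recurrence of all extensions to recurrence of products with probability preserving transformations.

In \S5 we prove theorem \ref{main} and an infinite measure version of the Host--Kra--Leibman convergence theorem. These are applied in \S6 to Markov shifts, interval maps and geodesic flows.

\subsection*{Related work}
Szemer\'edi's theorem holds down to the natural threshold in random sets with independent elements \cite{CG,S}, and there is a continuous version for fractal percolation \cite{SS}. Return time sets are dependent and clustered at every scale. From that subject we borrow the idea that a dual function is nearly determined by a sparse random sample, which permits a union bound. See \cite{CG}, and compare the fingerprints of \cite{BMS,ST}.

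In finite measure, Derrien and Lesigne \cite{DL} showed that the Pinsker algebra is characteristic for polynomial averages. For $\sigma$-finite Pinsker factors, see \cite{AP,JMRR}.

\subsection*{Conventions}
Measure spaces are standard, $\sigma$-finite and (except for auxiliary probability spaces) non-atomic, and functions are real. We write $a\ll b$ for $a=O(b)$, $a\asymp b$ for $a\ll b\ll a$, and $a=M^{\pm1}b$ for $b/M\le a\le Mb$. For $A\in\F_+$, the first return time, the induced transformation and the normalized restriction of $m$ are denoted $\vp_A$, $T_A$ and $m_A$.

An {\it extension} of $T$ is an {\tt MPT} $(Y,\mu,S)$ with a map $\pi:Y\to X$ such that $\pi S=T\pi$ and $\mu\circ\pi^{-1}=m$. If $T$ is a {\tt CEMPT}, inducing on $\pi^{-1}A$ shows that almost every ergodic component of $S$ is a {\tt CEMPT} extending $T$. So all extensions are $\p$-recurrent as soon as the ergodic ones are.

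\sect{Extensions and return times}

The following is a form of Furstenberg's correspondence principle.

\begin{proposition}\label{corr}
Let $T$ be a {\tt CEMPT}, $A\in\F_+$ and $\p$ a pattern. If every extension of $T$ is $\p$-recurrent, then for a.e. $x$, every subset of $R_A(x)$ of positive relative density contains a copy of $\p$. Otherwise, for a.e. $x$, some such subset contains no copy.
\end{proposition}

\begin{proof}
Let $\theta$ be the $m_A$-distribution of
$$\Phi(x):=(\vp_A(T_A^kx))_{k\in\Z}\in\N^\Z.$$
By the ergodic theorem, it suffices to prove the first assertion for those $x\in A$ such that $\Phi(x)$ is generic for $\theta$.

Write $R_A(x)=\{r_0<r_1<\cdots\}$ and let $E\subset R_A(x)$ have positive relative density. Put $e_k:=1_E(r_k)$ for $k\ge0$ and $e_k:=0$ for $k<0$. The empirical measures of $(\Phi(x),e)$ under the shift are tight. A subsequence converges to a shift invariant probability $\eta$ on $\N^\Z\times\{0,1\}^\Z$ with first marginal $\theta$ and $\eta([e_0=1])>0$.

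Write $\eta=\int\delta_\om\times\eta_\om\,d\theta(\om)$. The measure $\int_A\delta_y\times\eta_{\Phi(y)}\,dm(y)$ is invariant under $T_A\times\text{shift}$, and the tower $(Y,\mu,S)$ over it with height $\vp_A$ extends $T$. Let $B$ be the subset $[e_0=1]$ of its base. By assumption, $\bigcap_iS^{-p_i(n)}B$ has positive measure for some $n$ with $\p(n)\ne0$. This event is determined by finitely many coordinates of $(\om,e)$. It therefore defines a clopen set of positive $\eta$-measure, which the orbit of $(\Phi(x),e)$ must visit. A visit is a copy of $\p$ in $E$.

Now let $(Y,\mu,S)$ be an ergodic extension which is not $\p$-recurrent. Take $B$ of positive measure with $\bigcap_iS^{-p_i(n)}B$ null for all large $n$. After translating and shrinking $B$, we may assume that $B\subset\pi^{-1}A$ and, by aperiodicity, that the intersection is null whenever $\p(n)\ne0$. For a.e. $y$, the set $\{k\ge0:S^ky\in B\}$ contains no copy of $\p$. It has positive relative density in $R_A(\pi y)$ by Hopf's ratio theorem.
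\end{proof}

Meyerovitch \cite{M} showed that if $T$ is $d$-recurrent for {\it all} $d$, then so are its extensions. He left open whether, for a given $d\ge2$, some finite order of recurrence of $T$ forces $d$-recurrence of its extensions.

\begin{theorem}\label{dhj}
Every extension of a $d$-recurrent {\tt MPT} is $d$-recurrent.
\end{theorem}

\begin{proof}
We run the averaging argument of \cite{M} on a cube instead of a progression. Let $(Y,\mu,S)$ extend $T$ and let $\mu(B)>0$. Choose $\delta>0$ so that the set $A_0\subset X$ on which $E(1_B|\pi)\ge\delta$ has positive measure.

By the density Hales--Jewett theorem \cite{FK}, there is an $r$ such that every subset of $\{0,\dots,d\}^r$ of density at least $\delta$ contains a combinatorial line. A line consists of words $w^0,\dots,w^d$ which agree off a non-empty set $I$ of coordinates and satisfy $w^i\equiv i$ on $I$.

Choose $n_1,\dots,n_r\ge1$ successively so that the sets $A_s:=\bigcap_{i=0}^dT^{-in_s}A_{s-1}$ have positive measure, and put $t(w):=\sum_sw_sn_s$. Take $A\subset A_r$ with $A\in\F_+$. For each word $w$ we have $T^{t(w)}A\subset A_0$, whence
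$$\mu(\pi^{-1}A\cap S^{-t(w)}B)\ge\delta\,m(A).$$
So $\{w:S^{t(w)}y\in B\}$ has density at least $\delta$ for a set of $y$ of positive measure. There are finitely many lines, and $t$ maps each to a $(d+1)$-term progression with difference $\sum_{s\in I}n_s\ge1$. Thus $\mu(\bigcap_{i=0}^dS^{-in}B)>0$ for some $n\ge1$. Since the $n_s$ can be chosen arbitrarily large, so can $n$.
\end{proof}

\subsection*{Example: squares behave differently}
Let $h_k=b_k^2$, where the $b_k$ are integers with $b_k>h_1+\dots+h_{k-1}$. Let $T$ be the tower over the dyadic odometer with height $h_\ell-\sum_{j<\ell}h_j$, where $\ell$ is the position of the first zero digit. On the base, $T^{h_k}$ changes the $k$th digit from $0$ to $1$. So $m(B\cap T^{-h_k}B)\to m(B)/2$ for subsets $B$ of the base, and $T$ is $(0,n^2)$-recurrent.

The return times to the base have the form $\sum\e_kh_k$ with $\e_k\in\{0,\pm1\}$, and the only positive squares of this form are the $h_k$. Hence the two point extension which records the parity of the number of changed digits is not $(0,n^2)$-recurrent.

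\sect{A Pinsker algebra}

Let $T$ be a {\tt CEMPT}. Define the {\it cost} of $F\in\B$ by
$$c(F):=\int_F\log(2\vp_F)\,dm.$$
As in \cite{AP}, $T$ is {\it log lower bounded} ({\tt LLB}) if $c(\Om)<\infty$ for some $\Om\in\F_+$. This property passes to ergodic extensions. In \S3 and \S4, $T$ is {\tt LLB}, such an $\Om$ is fixed, and $m(\Om)=1$.

Call a function {\it $\e$-cheap} if it is measurable mod $m$ with respect to $\sigma(T^kF_i:k\in\Z,\,i\ge1)$ for some sets with $\sum_ic(F_i)\le\e$. Let
$$\Pi:=\{Z\in\B:\ 1_Z\text{ is $\e$-cheap for every }\e>0\}.$$
Countably many families of sets can be merged, and their costs add. Hence $\Pi$ is a $T$-invariant $\sigma$-algebra, and a function is $\Pi$-measurable iff it is $\e$-cheap for every $\e>0$.

\begin{theorem}\label{invis}
Let $\G$ be subinvariant, $f\in L^1(\G)$ and $n\ge1$. Then
$$E(f\,|\,T^{-n}\G\vee\Pi)=E(f\,|\,T^{-n}\G).$$
\end{theorem}

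\begin{proof}
We may multiply $f$ by indicators of sets in $T^{-n}\G$, so it suffices to show that
$$\int fG\,dm=\int E(f|T^{-n}\G)\,G\,dm\qquad\text{for all }G\in L^\infty(\Pi).$$
Each $T^{-k}\G$ is subinvariant, so by induction we may take $n=1$. By linearity and density we may take $0\le f\le1$. Put
$$g:=f-E(f|T^{-1}\G),\qquad V:=E(g^2|T^{-1}\G).$$
Then $|g|\le1$ and $g,V\in L^1$. We claim that if $G$ is $\e$-cheap, $|G|\le1$ and $0<\lambda\le1$, then
\begin{equation}\label{key}
\lambda\int gG\,dm\le\lambda^2\int V\,dm+2\e.
\end{equation}
The theorem follows by applying this to $\pm G$, and letting $\e\to0$ and then $\lambda\to0$.

\smallskip\noindent{\it Proof of \eqref{key}.}
By martingale convergence under a probability equivalent to $m$, we may assume that $G$ is a function, bounded by $1$, of the variables $1_{F_i}\circ T^k$ with $i\le r$ and $|k|\le L$, where $\sum_ic(F_i)\le\e$.

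Fix $A\in\G\cap\F_+$. Under $m_A$, the functions $g\circ T^{-k}$ $(k\ge1)$ are martingale differences for the increasing filtration $(T^k\G)_{k\ge0}$, with conditional variances $V\circ T^{-k}$. Since $e^s\le1+s+s^2$ for $|s|\le1$, for each fixed $t\in[-1,1]^n$ the function
$$M_n(t):=\exp\sum_{k=1}^n\big(\lambda t_k\,g-\lambda^2V\big)\circ T^{-k}$$
satisfies $\int M_n(t)\,dm_A\le1$.

For a finite set of integers $J=\{j_1<\dots<j_s\}\subset(-L,\infty)$, put $j_0:=-L$ and
$$\kappa(J):=\prod_{l=1}^s\big(2(j_l-j_{l-1})\big)^{-2}.$$
Then $\sum_J\kappa(J)=\sum_{s\ge0}(\pi^2/24)^s<\infty$.

The vector $(G(T^{-k}x))_{k=1}^n$ is a function $t(n;J_1,\dots,J_r)\in[-1,1]^n$ of $n$ and the sets
\begin{equation}\label{J}
J_i=\{k\in(-L,n+L]:\ T^{-k}x\in F_i\}.
\end{equation}
Sum over all possible values of these data:
$$W:=\sum_{n\ge1}n^{-2}\sum_{J_1,\dots,J_r}\kappa(J_1)\cdots\kappa(J_r)\,M_n\big(t(n;J_1,\dots,J_r)\big).$$
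This function is $m_A$-integrable, hence finite a.e. on $A$.

If $J_i=\{j_1<j_2<\cdots\}$ is given by \eqref{J}, then $j_l-j_{l-1}\le\vp_{F_i}(T^{-j_l}x)$. Put $\gamma:=\sum_i1_{F_i}\log(2\vp_{F_i})$, so that $\int\gamma\,dm\le\e$. Bounding the term of $W(x)$ given by \eqref{J} by the whole sum, we get for every $n$
$$\sum_{k=1}^n(\lambda gG-\lambda^2V)(T^{-k}x)\le2\sum_{k=1-L}^{n+L}\gamma(T^{-k}x)+2\log n+\log W(x).$$

Let $s_n:=\sum_{k=1}^n1_\Om\circ T^{-k}$. Since $c(\Om)<\infty$, we have $\log\vp_\Om\circ T_\Om^{-l}=o(l)$ a.e., and therefore $\log n=o(s_n)$ a.e. Divide the last inequality by $s_n(x)$ and apply Hopf's ratio theorem to $T^{-1}$. This gives \eqref{key}.
\end{proof}

A {\tt CEMPT} is a {\it K-automorphism} if it has a subinvariant $\G$ with $T^n\G\uparrow\B$ and $\bigcap_nT^{-n}\G$ trivial.

\begin{corollary}[Splitting]\label{split}
Let $\B_0\subset\B$ be a $\sigma$-finite invariant $\sigma$-algebra on which $T$ is a K-automorphism. There is a $T$-invariant probability $\nu$ on $\Pi$ such that
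$$m(A\cap Z)=m(A)\,\nu(Z)\qquad(A\in\B_0\cap\F_+,\ Z\in\Pi).$$
Thus the factor $\B_0\vee\Pi$ is the direct product of $\B_0$ with a probability preserving transformation.
\end{corollary}

\begin{proof}
Let $\G\subset\B_0$ be as in the definition. If $f\in L^1(T^k\G)$ has integral zero, then $\|E(f|T^{-n}\G)\|_1\to0$ by Lin's criterion for exactness \cite[theorem 1.3.3]{A}. So $\int_Zf\,dm=0$ for $Z\in\Pi$, by theorem \ref{invis}. By density, this holds for all $f\in L^1(\B_0)$ with integral zero. Hence $\nu(Z):=m(A\cap Z)/m(A)$ does not depend on $A$. Replacing $A$ by $TA$ shows that $\nu$ is invariant.
\end{proof}

We shall recognize $\Pi$-measurable functions as follows.

\begin{lemma}\label{thin}
For each $k$, let $D_k$ be measurable with respect to the invariant $\sigma$-algebra generated by $d$ subsets of $\Om$, whose measures tend to $0$ as $k\to\infty$. If $D_k\to D$ weakly in $L^2(\Om)$, then $D$ agrees on $\Om$ with a $\Pi$-measurable function.
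\end{lemma}

\begin{proof}
Let $F\subset\Om$ have measure $\tau>0$, and let $\ell$ be the first return time of $T_\Om$ to $F$. Then $\vp_F\le\ell\max_{k<\ell}\vp_\Om\circ T_\Om^k$. Kac's formula and Jensen's inequality give, for every $K>1$,
$$c(F)\le\tau\log\frac{2K}\tau+\int_{\Om\cap[\vp_\Om>K]}\log\vp_\Om\,dm.$$
Hence $D_k$ is $\e_k$-cheap with $\e_k\to0$. Pass to a subsequence with $\sum\e_k<\infty$.

By Mazur's lemma, there are convex combinations $D'_k$ of $\{D_l:l\ge k\}$ which converge to $D$ a.e. on $\Om$. The function $\limsup_kD_k'$, defined on all of $X$, is $(\sum_{l\ge k}\e_l)$-cheap for every $k$.
\end{proof}

\sect{Transference}

\begin{theorem}\label{transfer}
Let $\p$ be any pattern.
\begin{itemize}
\item[(a)] Let $\C$ be an invariant $\sigma$-algebra containing $\Om$ and $\Pi$. If $T$ is $\p$-recurrent on $\C$, then $T$ is $\p$-recurrent.
\item[(b)] All extensions of an {\tt LLB} K-automorphism are $\p$-recurrent iff all its products with invertible probability preserving transformations are.
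\end{itemize}
\end{theorem}

Below, $n$ ranges over $Q$. When an index $j$ is fixed, we put $q_i:=p_i-p_j$. For $|f|\le1_\Om$, let $\bar f$ be a $\Pi$-measurable function, with $|\bar f|\le1$, which is the conditional expectation of $f$ given $\Pi$ under $m_\Om$.

\subsection*{Random thinning}
Suppose we are given $\tau\in(0,1)$, $L\in\N$ and functions $0\le f_i\le1_\Om$ $(i\ne j)$. By aperiodicity, there is a countable measurable partition $\xi$ such that, for a.e. $x$, the points $T^kx$ $(|k|\le L)$ lie in different atoms. Take independent variables $\chi_{i,a}$ $(i\ne j,\ a\in\xi)$, uniform on $[0,1]$, and set
$$F_i:=\{x:\ \chi_{i,\xi(x)}<\tau f_i(x)\}\subset\Om.$$
We write $\E$ for expectation over these variables. Then $\E\,m(F_i)\le\tau$. For a.e. $x$, the events $[T^kx\in F_i]$ with $i\ne j$ and $|k|\le L$ are independent, with probabilities $\tau f_i(T^kx)$. We always take $L$ larger than the finitely many $|q_i(n)|$ in use.

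\begin{proof}[Proof of theorem \ref{transfer}]
Call a tuple $(B_0,\dots,B_d)$ of subsets of $\Om$ {\it free} if $\bigcap_iT^{-p_i(n)}B_i$ is null for all large $n$. Call it {\it almost free} if it can be made free by removing sets of arbitrarily small measure from the $B_i$. For $B\subset\Om$, put
$$B^*:=\Om\cap[\,\overline{1_B}>0\,]\supset B.$$

\noindent{\it Claim.} An almost free tuple remains almost free when one entry $B_j$ is replaced by $B_j^*$.
\smallskip

If $B'\subset B$ and $m(B\setminus B')\to0$, then $\overline{1_{B'}}\to\overline{1_B}$ in $L^1(\Om)$, whence $m(B^*\setminus(B')^*)\to0$. So we may assume that the tuple is free. Put
$$W_n:=\Om\cap\bigcap_{i\ne j}T^{-q_i(n)}B_i,\qquad W:=\limsup_nW_n.$$
Then $m(W\cap B_j)=0$. We show that $W=\Om\cap Z$ for some $Z\in\Pi$.

Fix $\tau\in(0,1)$. Choose $s$ with $(1-\tau^d)^s<\tau$, and $N_0$ with $m(\bigcup_{n\ge N_0}W_n\setminus W)<\tau$. Since $|q_i(n)|\to\infty$, each $x\in W$ lies in $W_n$ for $s$ indices $n\ge N_0$ on which every $q_i$ $(i\ne j)$ is injective. Choose $N$ so that these indices can be found in $[N_0,N]$ for all $x\in W$ outside a set of measure $\tau$. Thin the functions $1_{B_i}$ and put
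$$W':=\bigcup_{N_0\le n\le N}\ \bigcap_{i\ne j}T^{-q_i(n)}F_i.$$
Each non-exceptional $x\in W$ lies in $W'$ with probability at least $1-\tau$, and $\Om\cap W'\subset\bigcup_{n\ge N_0}W_n$. Thus
$$\E\Big(m\big((\Om\cap W')\triangle W\big)+\sum_{i\ne j}m(F_i)\Big)\le(d+3)\tau.$$
Choose realizations satisfying this bound and let $\tau\to0$. Lemma \ref{thin} gives the required $Z$.

It follows that $\int_W\overline{1_{B_j}}\,dm=m(W\cap B_j)=0$, that is, $m(W\cap B_j^*)=0$. So $m(B_j^*\cap\bigcup_{n\ge N}W_n)\to0$ as $N\to\infty$. Removing this set from $B_j^*$ makes the new tuple free, which proves the claim.

\smallskip
Suppose now that $T$ is not $\p$-recurrent. By ergodicity, $(B,\dots,B)$ is free for some $B\subset\Om$ of positive measure. Applying the claim $d+1$ times, we find $B'\subset B^*$ such that $(B',\dots,B')$ is free and $m(B')>\frac d{d+1}m(B^*)$. As $B^*\in\C$, the set
$$A:=\big[E(1_{B'}|\C)>\tfrac d{d+1}\big]\in\C$$
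has positive measure. On $\bigcap_iT^{-p_i(n)}A$, the conditional probability of $\bigcap_iT^{-p_i(n)}B'$ given $\C$ is positive. So $(A,\dots,A)$ is free, and (a) follows.

For (b), consider an ergodic extension, and let $\B_0$ be the $\sigma$-algebra of the K-automorphism. Take $\Om\in\B_0$, apply (a) with $\C=\B_0\vee\Pi$, and use corollary \ref{split}.
\end{proof}

Under a second moment condition there is a counting version. Set
$$\psi^{(j)}_N:=\sum_{n\le N}\prod_{i\ne j}1_\Om\circ T^{q_i(n)}.$$

\begin{proposition}\label{char}
Fix $j$ and $f_j$ with $|f_j|\le1_\Om$. Suppose that each $q_i$ $(i\ne j)$ is at most $K$-to-one, that $a(N)\to\infty$, and that $\|\psi_N^{(j)}\|_{L^2(\Om)}\ll a(N)$. Then replacing $f_j$ by $1_\Om\bar f_j$ changes
$$\sum_{n\le N}\e_n\int\prod_{i=0}^df_i\circ T^{p_i(n)}\,dm$$
by $o(a(N))$, uniformly in $|\e_n|\le1$ and $|f_i|\le1_\Om$ $(i\ne j)$.
\end{proposition}

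\begin{proof}
By multilinearity, we may assume that the $\e_n$ and the $f_i$ $(i\ne j)$ are non-negative. They may depend on $N$. We must show that $\int(f_j-1_\Om\bar f_j)D_N\,dm\to0$, where
$$D_N:=\frac1{a(N)}\sum_{n\le N}\e_n\prod_{i\ne j}f_i\circ T^{q_i(n)}.$$
The $D_N$ are bounded in $L^2(\Om)$. So it suffices to show that each of their weak limit points agrees on $\Om$ with a $\Pi$-measurable function.

Thin the $f_i$ with $\tau:=a(N)^{-1/(2d)}$, and put
$$Y_n:=\tau^{-d}\e_n\prod_{i\ne j}1_{F_i}\circ T^{q_i(n)},\qquad D_N':=\frac1{a(N)}\sum_{n\le N}Y_n.$$
For a.e. $x$ we have $\E D_N'(x)=D_N(x)$. The variable $Y_n(x)$ is independent of $Y_{n'}(x)$ for all but $dK$ values of $n'$, and each covariance is at most $\tau^{-d}\E Y_n(x)$. Therefore
$$\E\|D_N'-D_N\|^2_{L^2(\Om)}\le\frac{dK}{\tau^da(N)}\int_\Om D_N\,dm\ll a(N)^{-1/2}.$$
We can thus choose realizations with $\|D_N'-D_N\|_{L^2(\Om)}\to0$ and $\sum_im(F_i)\to0$. Now apply lemma \ref{thin}.
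\end{proof}

\sect{Uniform transformations}

In this section $T$ is $u$-uniform, $\G$ and $\Om$ are as in \eqref{U}, $m(\Om)=1$, and $\p$ is a polynomial pattern. The set $Q$ is either $\N$ or the shifted primes. An ergodic extension of a (strongly) $u$-uniform transformation is again (strongly) $u$-uniform: pull back $\G$ and $\Om$.

For $E=\{t_0<\dots<t_s\}\subset\Z$, put $U(E):=\prod_{l=1}^su(t_l-t_{l-1})$. Let
$$w(n):=U(\{p_0(n),\dots,p_d(n)\}),\qquad a(N):=\sum_{n\le N}w(n),$$
and let $v(t):=\prod_{i=1}^du(t^{k_i})$. The function $v$ is non-increasing. Since $u(2t)\asymp u(t)$, we have $w(n)\asymp v(n)$.

Besides theorem \ref{main}, we prove the following.

\begin{theorem}[Multiple ratio ergodic theorem]\label{limit}
Let $T$ be strongly $u$-uniform, $Q=\N$ and $a(N)\to\infty$. Then $T$ is {\tt LLB}, and $\nu:=m_\Om|_\Pi$ is a $T$-invariant probability. For $|f_0|,\dots,|f_d|\le1_\Om$,
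\begin{equation}\label{weak}
\sum_{n\le N}\Big|\int\prod_{i=0}^df_i\circ T^{p_i(n)}dm-w(n)\int\prod_{i=0}^d\bar f_i\circ T^{p_i(n)}d\nu\Big|=o(a(N))
\end{equation}
and
\begin{equation}\label{norm}
\Big\|\sum_{n\le N}\prod_{i=1}^df_i\circ T^{p_i(n)}-F\sum_{n\le N}\prod_{i=1}^d1_\Om\circ T^{p_i(n)}\Big\|_{L^1(\Om)}=o(a(N)),
\end{equation}
where
$$F:=\lim_{N-N'\to\infty}\frac1{N-N'}\sum_{N'<n\le N}\prod_{i=1}^d\bar f_i\circ T^{p_i(n)}\quad\text{in }L^2(\nu).$$
\end{theorem}

The limit $F$ exists by \cite{HK,L}. By the same papers, it depends only on the projections of the $\bar f_i$ to a factor of $(X,\Pi,\nu,T)$ which is an inverse limit of nilsystems.

The proofs use two lemmas.

\begin{lemma}\label{nu}
We have $c(\Om)<\infty$. There are a $T$-invariant probability $\nu$ on $\Pi$, with the same null sets as $m$, and a constant $C$ with the following property. For $E\subset\Z$ with $1\le|E|\le2d+1$, and $0\le G\in L^\infty(\Pi)$,
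$$\int G\prod_{t\in E}1_\Om\circ T^t\,dm=\vartheta\,U(E)\int G\,d\nu,$$
where $0\le\vartheta\le C$, and $\vartheta\ge1/C$ if all gaps of $E$ exceed $C$.

In the strongly uniform case, $\nu=m_\Om|_\Pi$, and $\vartheta\to1$ uniformly as the least gap of $E$ tends to infinity.
\end{lemma}

\begin{proof}
Let $A_n:=\Om\cap[\vp_\Om>n]\in\G$. The sets $T^{-k}A_n$ $(0\le k\le n)$ are disjoint, so
$$1\ge\sum_{k=0}^n\int_{A_n}\T^k1_\Om\,dm\gg m(A_n)\,n\,u(n).$$
Since $\beta<1$, $m(A_n)$ decays polynomially, and $c(\Om)<\infty$.

By theorem \ref{invis}, the transfer operator of $\G\vee\Pi$ extends that of $\G$. We denote it by $\T$ too. For $G\in L^\infty(\Pi)$,
\begin{equation}\label{pull}
\T^n(G1_\Om)=G\circ T^{-n}\cdot\T^n1_\Om.
\end{equation}
Let $Z\in\Pi$. By Hurewicz's ergodic theorem \cite[theorem 2.2.1]{A},
$$\frac{\sum_{k=1}^N\T^k1_{Z\cap\Om}}{\sum_{k=1}^N\T^k1_\Om}\longrightarrow m(Z\cap\Om)\quad\text{a.e.}$$
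By \eqref{U} and \eqref{pull}, for a.e. $x\in\Om$, every limit point of
$$\sum_{k=1}^Nu(k)1_Z(T^{-k}x)\Big/\sum_{k=1}^Nu(k)$$
is therefore $M^{\pm2}m(Z\cap\Om)$. As $u$ is bounded and monotone, replacing $Z$ by $T^lZ$ changes the numerator by $O_l(1)$, while the denominator diverges. Hence
$$m(\Om\cap T^lZ)=M^{\pm4}m(\Om\cap Z)\qquad(l\in\Z).$$

Let $\nu(Z)$ be a Banach limit of the left side as $l\to\infty$. Then $\nu$ is invariant and $\nu=M^{\pm4}m_\Om$ on $\Pi$, so $\nu$ is countably additive. The translates of $\Om$ cover $X$, so $\nu$ and $m$ have the same null sets in $\Pi$. In the strongly uniform case, let $M\to1$.

Finally, let $E=\{t_0<\dots<t_s\}$. Condition successively on $T^{-t_l}\G\vee\Pi$ for $l=1,\dots,s$. This shows that the integral in the statement lies between
$$\prod_{l=1}^s\operatorname*{ess\,inf}_\Om\T^{t_l-t_{l-1}}1_\Om\cdot\int_\Om G\circ T^{-t_s}dm$$
and the same expression with suprema. Now use \eqref{U}, and $\T^n1_\Om\le1$ for small $n$.
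\end{proof}

For linear patterns, the conclusion of the next lemma on $\psi_N^{(j)}$ is that of \cite[lemma 2.3]{AN2}, which is proved by ordering Farey fractions. We use roots of polynomials instead.

Fix $j$ and put $E_n:=\{q_0(n),\dots,q_d(n)\}$. Let $\mathcal R_n$ be the set of complex roots of the polynomials
\begin{equation}\label{polys}
p_i-p_l\quad(i\ne l),\qquad q_i-e\quad(i\ne j,\ e\in E_n),
\end{equation}
and let $\rho_n(n'):=\operatorname{dist}(n',\mathcal R_n)$. Note that $|\mathcal R_n|$ is bounded, and that the leading coefficients in \eqref{polys} do not depend on $n$.

\begin{lemma}\label{second}
Uniformly in $n,n'\in Q$ and $N$,
$$U(E_n\cup E_{n'})\ll w(n)\,v(\rho_n(n')),\qquad\sum_{n'\le N}U(E_n\cup E_{n'})\ll w(n)\,a(N).$$
Consequently $\|\psi_N^{(j)}\|_{L^2(\Om)}\ll a(N)$.
\end{lemma}

\begin{proof}
We have $u(s)u(t)\ll u(s+t)\,u(\min(s,t))$. So for any finite $E\neq\emptyset$ and any $t\in\Z$,
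$$U(E\cup\{t\})\ll U(E)\,u(\operatorname{dist}(t,E)).$$
Insert the points $q_i(n')$ $(i\ne j)$ into $E_n$ in order of increasing $|i-j|$. Put $k_i':=k_i$ for $i>j$ and $k_i':=k_{i+1}$ for $i<j$. These numbers run through $k_1,\dots,k_d$.

The difference between $q_i(n')$ and any point already present is the value at $n'$ of a polynomial in \eqref{polys}. This polynomial has degree at least $k'_i$, because the consecutive differences of $\p$ have positive leading coefficients and cannot cancel. If $\rho_n(n')\ge1$, factorization shows that the value has modulus $\gg\rho_n(n')^{k_i'}$. This gives the first estimate. If $\rho_n(n')<1$, that estimate follows from the boundedness of $u$.

Write $Q=\{n_1<n_2<\cdots\}$. Then $n_{l+s}-n_l\gg n_s$ for all $l,s\ge1$. For the shifted primes, this holds because $n_s\ll s\log(s+1)$, while an interval of length $y\ge2$ contains $O(y/\log y)$ primes (Brun--Titchmarsh). Summing outwards from $\operatorname{Re}z$ on both sides, we get
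$$\sum_{n'\le N}v(|n'-z|)\ll1+\sum_{n_s\le N}v(n_s)\ll a(N)$$
uniformly in $z\in\mathbb C$. Summing over $z\in\mathcal R_n$ gives the second estimate. The last assertion follows by summing over $n\le N$ and using lemma \ref{nu} with $G=1$.
\end{proof}

\begin{proof}[Proof of theorem \ref{main}]
Proposition \ref{corr} gives (ii)$\Leftrightarrow$(iii).

If the series converges, then $\sum_nm(\bigcap_iT^{-p_i(n)}\Om)<\infty$ by lemma \ref{nu}. For large $L$, the set
$$B:=\Om\setminus\bigcup_{n\ge L}\bigcap_iT^{-p_i(n)}\Om$$
has positive measure, and $\bigcap_iT^{-p_i(n)}B=\emptyset$ for $n\ge L$. So $T$ is not $\p$-recurrent. If $\p(n)\equiv0\bmod r$ has no solution, then the product of $T$ with the rotation of $\Z/r\Z$ is not $\p$-recurrent. Thus (ii)$\Rightarrow$(i).

Assume (i). Ergodic extensions of $T$ are $u$-uniform, so it suffices to prove that $T$ is $\p$-recurrent. By ergodicity, we need only consider sets $B\subset\Om$ of positive measure. Choose $\delta>0$ and $Z\in\Pi$ with $\nu(Z)>0$ and $\overline{1_B}\ge\delta1_Z$.

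By lemma \ref{second}, proposition \ref{char} applies for $j=0,\dots,d$ in turn. Together with lemma \ref{nu}, it gives a constant $b>0$ such that
\begin{align*}
\sum_{n\le N}m\Big(\bigcap_iT^{-p_i(n)}B\Big)&=\sum_{n\le N}\int\prod_i(1_\Om\overline{1_B})\circ T^{p_i(n)}dm+o(a(N))\\
&\ge b\sum_{n\le N}v(n)\,\nu\Big(\bigcap_iT^{-p_i(n)}Z\Big)-o(a(N)).
\end{align*}
Since $\nu$ is an invariant probability,
$$\liminf_{N\to\infty}\frac1{|Q\cap[1,N]|}\sum_{n\le N}\nu\Big(\bigcap_iT^{-p_i(n)}Z\Big)>0.$$
For $Q=\N$ and $\p$ intersective, this is \cite[theorem 1.4]{BLL}. For the shifted primes and $\p(0)=0$, it is established in \cite[\S4.1]{FHK}.

As $v$ is non-increasing and $\sum_nv(n)=\infty$, summation by parts gives
$$\liminf_{N\to\infty}\frac1{a(N)}\sum_{n\le N}m\Big(\bigcap_iT^{-p_i(n)}B\Big)>0.$$
In particular, infinitely many terms are positive.
\end{proof}

\begin{proof}[Proof of theorem \ref{limit}]
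The first assertion is in lemma \ref{nu}. To obtain \eqref{weak}, apply proposition \ref{char} for $j=0,\dots,d$, using its uniformity in the signs $\e_n$, and then lemma \ref{nu}.

For \eqref{norm}, apply proposition \ref{char} for $j=1,\dots,d$. By its uniformity in $f_0$, we may replace each $f_i$ by $1_\Om\bar f_i$. Put
$$G_n:=\prod_{i=1}^d\bar f_i\circ T^{p_i(n)}-F,\qquad I(n,n'):=\int G_nG_{n'}\prod_{t\in E_n\cup E_{n'}}1_\Om\circ T^t\,dm,$$
where $E_n$ is defined with $j=0$. Then $|G_n|\le2$. The square of the $L^2(\Om)$ norm of the resulting function is $\sum_{n,n'\le N}I(n,n')$, and we show that this is $o(a(N)^2)$.

Fix $\eta>0$. Choose $H$ so that $\|\sum_{n'\in J}G_{n'}\|_{L^2(\nu)}\le\eta H$ for every interval $J\subset\N$ of length $H$. Let $L$ be large in terms of $\eta$ and $H$. By lemmas \ref{nu} and \ref{second}, the terms with $n<L$ contribute $O_L(a(N))$.

Fix $n\ge L$. Cut $[1,N]$ into intervals of length $H$ and a shorter remainder. Call a full interval {\it good} if $\rho_n\ge L$ on it. Only $O(L+H)$ values of $n'$ lie outside the good intervals, and they contribute $O((L+H)w(n))$.

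On a good interval $J$, each polynomial in \eqref{polys} has constant sign, has modulus $\gg L$, and varies by a factor $1+O(H/L)$. So, as $n'$ runs through $J$, the points of $E_n\cup E_{n'}$ keep their order, and the gaps between them are large and almost constant in ratio. Put $U_J:=\min_{n'\in J}U(E_n\cup E_{n'})$. Regular variation and lemma \ref{nu} give, for $L$ large enough,
$$I(n,n')=U_J\Big(\int G_nG_{n'}\,d\nu+O(\eta)\Big)\qquad(n'\in J).$$
By the choice of $H$, the sum over $n'\in J$ is $O(\eta HU_J)$. By lemma \ref{second}, the good intervals together contribute $O(\eta\,w(n)a(N))$.

Summing over $n$, we find that
$$\sum_{n,n'\le N}I(n,n')=O(\eta\,a(N)^2)+O_{L,H}(a(N)).$$
Let $N\to\infty$ and then $\eta\to0$.
\end{proof}

\subsection*{Remark: weak mixing}
Suppose, in theorem \ref{limit}, that $T$ has no non-constant bounded eigenfunctions. Then $(X,\Pi,\nu,T)$ is weakly mixing. By Bergelson's theorem \cite{B}, applied to this system and its square, the $\nu$-integral in \eqref{weak} tends in density to $\prod_i\int f_i\,dm$. Since $w\asymp v$ and $v$ is monotone, it may be replaced in \eqref{weak} by this product. So weak mixing implies the polynomial version of the $d$-rational weak mixing of \cite{AN2}, for every pattern whose series diverges.

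\sect{Markov shifts, interval maps and geodesic flows}

\subsection*{Markov shifts}
Consider the shift of an irreducible, recurrent Markov chain. Let $\G$ be generated by the coordinates $x_k$ $(k\ge0)$ and let $\Om=[x_0=s]$. Then $\T^n1_\Om=p^{(n)}_{s,s}$ on $\Om$. So the shift is $u$-uniform if $p_{s,s}^{(n)}\asymp u(n)$ for large $n$, and strongly so if $p^{(n)}_{s,s}\sim u(n)$.

Simple random walk at even times has $p^{(n)}_{0,0}\sim(\pi n)^{-1/2}$. This gives the example in \S1.

\subsection*{Intermittent maps}
For $1\le\gamma<2$, consider the map given by $x(1+(2x)^\gamma)$ on $[0,\frac12)$ and by $2x-1$ on $[\frac12,1]$, with its absolutely continuous invariant measure. Melbourne and Terhesiu \cite{MT} proved that $\T^n1_\Om\sim u(n)$ uniformly on $\Om=[\frac12,1]$. Here $u(n)\sim c\,n^{1/\gamma-1}$ for $\gamma>1$, and $u(n)\sim c/\log n$ for $\gamma=1$.

So the natural extension is strongly $u$-uniform. An intersective polynomial pattern satisfies (ii) and (iii) of theorem \ref{main} iff $(1-\frac1\gamma)k(\p)\le1$.

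\subsection*{Hyperbolic geodesic flows}

\begin{theorem}
Let $T$ be the time $t_0$ map $(t_0>0)$ of the geodesic flow of a connected $\Z$-cover of a compact hyperbolic surface, with Liouville measure. Then $T$ is strongly $u$-uniform with $u(n)\sim c\,n^{-1/2}$. Hence an intersective polynomial pattern satisfies {\rm(ii)} and {\rm(iii)} of theorem \ref{main} iff $k(\p)\le2$.
\end{theorem}

\begin{proof}
As recalled in \cite[\S5]{AN2}, $T$ is a {\tt CEMPT}, and the flow is represented by a special flow
$$\Psi_t(\om,z,s)=(\sigma^n\om,\ z+\phi_n(\om),\ s+t-h_n(\om)),\qquad h_n(\om)\le s+t<h_{n+1}(\om).$$
Here $(\Sigma,\sigma)$ is a mixing subshift of finite type with a Gibbs measure, and subscripts denote Birkhoff sums. The roof $h$ is H\"older, $\phi:\Sigma\to\Z$ is locally constant, and both depend only on future coordinates.

Let $\G$ be generated by $z$, $s$ and the future coordinates. For an interval $I\subset(0,\min h)$, put $\Om_I:=\Sigma\times\{0\}\times I$. The transfer operators satisfy
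$$\widehat\Psi_t1_{\Om_I}(\om,0,s)=\sum_{n\ge0}\widehat\sigma^n\big(1_{[\phi_n=0,\ h_n\in I+t-s]}\big)(\om).$$
Fix a compact interval $I$ and a small $\e>0$. Let $I^+$ and $I^-$ be obtained by moving both endpoints of $I$ outwards, respectively inwards, by $2\e$.

By bounded distortion, there is a $k$ with the following property. If $\om$ and $\om'$ lie in one cylinder of length $k$, then for every $n$ their $\sigma^n$-preimages are paired so that the values of $\phi_n$ agree, the values of $h_n$ differ by less than $\e$, and the weights in $\widehat\sigma^n$ have ratio $e^{\pm\e}$.

Cut $\Om_I$ into finitely many boxes $C$, each the product of such a cylinder, $\{0\}$ and an interval shorter than $\e$. For $x,x'\in C$,
$$e^{-\e}\,\widehat\Psi_t1_{\Om_{I^-}}(x')\le\widehat\Psi_t1_{\Om_I}(x)\le e^\e\,\widehat\Psi_t1_{\Om_{I^+}}(x').$$
The average of $\widehat\Psi_t1_{\Om_{I^\pm}}$ over $C$ is $m(\Om_{I^\pm}\cap\Psi_t^{-1}C)/m(C)$.

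The local mixing theorem of Oh and Pan \cite{OP} gives a constant $c_0>0$ such that
$$\sqrt t\int f\cdot g\circ\Psi_t\,dm\longrightarrow c_0\int f\,dm\int g\,dm$$
for continuous, compactly supported $f,g$ on the unit tangent bundle. By approximation from above and below, this extends to indicators of our boxes, which are relatively compact and have null boundaries. So the two averages are asymptotic to $c_0t^{-1/2}m(\Om_{I^\pm})$. Letting $\e\to0$, we conclude that
$$\sqrt t\,\widehat\Psi_t1_{\Om_I}\longrightarrow c_0\,m(\Om_I)\quad\text{uniformly on }\Om_I.\qedhere$$
\end{proof}

\subsection*{Remark: $\Z^2$-covers}
For $\Z^2$-covers the normalization in \cite{OP} is $t$, and the same argument gives $\T^n1_\Om\sim c/n$. The convergence half of theorem \ref{main} uses only an upper bound on $\T^n1_\Om$, so no polynomial pattern of weight at least $2$ recurs. The remaining case, weight $1$ along the shifted primes, is not covered here, because these transformations are not {\tt LLB}.

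\begin{thebibliography}{99}

\bibitem{A} J. Aaronson. {\em An introduction to infinite ergodic theory}. Mathematical Surveys and Monographs 50, Amer. Math. Soc., 1997.

\bibitem{AN1} J. Aaronson and H. Nakada. Multiple recurrence of Markov shifts and other infinite measure preserving transformations. {\em Israel J. Math.}, 117:285--310, 2000.

\bibitem{AN2} J. Aaronson and H. Nakada. On multiple recurrence and other properties of ``nice'' infinite measure preserving transformations. arXiv:1501.02719.

\bibitem{AP} J. Aaronson and K. K. Park. Predictability, entropy and information of infinite transformations. {\em Fund. Math.}, 206:1--21, 2009.

\bibitem{BMS} J. Balogh, R. Morris and W. Samotij. Independent sets in hypergraphs. {\em J. Amer. Math. Soc.}, 28:669--709, 2015.

\bibitem{B} V. Bergelson. Weakly mixing PET. {\em Ergodic Theory Dynam. Systems}, 7:337--349, 1987.

\bibitem{BL} V. Bergelson and A. Leibman. Polynomial extensions of van der Waerden's and Szemer\'edi's theorems. {\em J. Amer. Math. Soc.}, 9:725--753, 1996.

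\bibitem{BLL} V. Bergelson, A. Leibman and E. Lesigne. Intersective polynomials and the polynomial Szemer\'edi theorem. {\em Adv. Math.}, 219:369--388, 2008. Numbering as in arXiv:0710.4862.

\bibitem{CG} D. Conlon and W. T. Gowers. Combinatorial theorems in sparse random sets. {\em Ann. of Math.}, 184:367--454, 2016.

\bibitem{DS} A. I. Danilenko and C. E. Silva. Multiple and polynomial recurrence for abelian actions in infinite measure. {\em J. London Math. Soc.}, 69:183--200, 2004.

\bibitem{DL} J.-M. Derrien and E. Lesigne. Un th\'eor\`eme ergodique polynomial ponctuel pour les endomorphismes exacts et les K-syst\`emes. {\em Ann. Inst. H. Poincar\'e Probab. Statist.}, 32:765--778, 1996.

\bibitem{EHH} S. Eigen, A. Hajian and K. Halverson. Multiple recurrence and infinite measure preserving odometers. {\em Israel J. Math.}, 108:37--44, 1998.

\bibitem{FHK} N. Frantzikinakis, B. Host and B. Kra. The polynomial multidimensional Szemer\'edi theorem along shifted primes. {\em Israel J. Math.}, 194:331--348, 2013. Numbering as in arXiv:1009.1484.

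\bibitem{F} H. Furstenberg. Ergodic behavior of diagonal measures and a theorem of Szemer\'edi on arithmetic progressions. {\em J. Analyse Math.}, 31:204--256, 1977.

\bibitem{FK} H. Furstenberg and Y. Katznelson. A density version of the Hales--Jewett theorem. {\em J. Analyse Math.}, 57:64--119, 1991.

\bibitem{HK} B. Host and B. Kra. Convergence of polynomial ergodic averages. {\em Israel J. Math.}, 149:1--19, 2005.

\bibitem{JMRR} \'E. Janvresse, T. Meyerovitch, E. Roy and T. de la Rue. Poisson suspensions and entropy for infinite transformations. {\em Trans. Amer. Math. Soc.}, 362:3069--3094, 2010.

\bibitem{L} A. Leibman. Convergence of multiple ergodic averages along polynomials of several variables. {\em Israel J. Math.}, 146:303--315, 2005.

\bibitem{MT} I. Melbourne and D. Terhesiu. Operator renewal theory and mixing rates for dynamical systems with infinite measure. {\em Invent. Math.}, 189:61--110, 2012.

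\bibitem{M} T. Meyerovitch. On multiple and polynomial recurrent extensions of infinite measure preserving transformations. arXiv:math/0703914.

\bibitem{OP} H. Oh and W. Pan. Local mixing and invariant measures for horospherical subgroups on abelian covers. {\em Int. Math. Res. Not.}, 2019(19):6036--6088.

\bibitem{ST} D. Saxton and A. Thomason. Hypergraph containers. {\em Invent. Math.}, 201:925--992, 2015.

\bibitem{S} M. Schacht. Extremal results for random discrete structures. {\em Ann. of Math.}, 184:333--365, 2016.

\bibitem{SS} P. Shmerkin and V. Suomala. Patterns in random fractals. {\em Amer. J. Math.}, 142:683--749, 2020.

\end{thebibliography}
\end{document}
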